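\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\GL{\operatorname{GL}}
\def\Sym{\operatorname{Sym}}
\def\As{\operatorname{As}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\sgn{\operatorname{sgn}}
\def\Eis{\operatorname{Eis}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\L{{\mathbb L}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\bv{{\mathbf v}}
\def\tpi{(2\pi\sqrt{-1})}
\def\itPi{\mathit{\Pi}}
\def\itPsi{\mathit{\Psi}}
\def\itSigma{\mathit{\Sigma}}

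\title{Deligne's conjecture for symmetric sixth $L$-functions via Asai $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deligne's conjecture for the twisted symmetric sixth $L$-functions of Hilbert modular forms. It applies over every totally real field to forms whose weights are at least $3$, and it gives equivariance under all of $\Aut(\C)$. In particular it recovers a theorem of S.-Y.~Chen. We write the $L$-function as a quotient of Asai $L$-functions for $\GL_4$ and $\GL_3$ over a CM field. Flicker's integral, combined with a positivity property of archimedean Whittaker functions, treats all twists and all critical points together. A comparison with a CM form then reduces the conjecture to the algebraicity of triple product $L$-values.
\end{abstract}

\maketitle

\section{Introduction}

Deligne's conjecture \cite[\S\,7]{Del} expresses the critical values of the symmetric $n$-th power $L$-function of a modular form as monomials in the periods of the form. The cases $n=1,2,3$ go back to Shimura \cite{Shi}, Sturm \cite{Stu}, and Garrett and Harris \cite{GH}. Morimoto \cite{Mor} treated $n=4,6$, with restrictions on the central character and on the Galois equivariance, by means of the work of Grobner and Lin \cite{GL}. Chen removed these restrictions for $n=4$ in \cite{Ch4}. For $n=6$ he found another method \cite{Ch6}, based on the coherent cohomology of Hilbert--Siegel varieties and on descent to $\mathrm{GSp}_4$ and $\mathrm{GSp}_6$. Over $\Q$, he later obtained every $n$ in weight at least $5$ from a cross-ratio formula for Rankin--Selberg $L$-values \cite{ChR}. The purpose of this paper is to give a simpler proof for $n=6$ over an arbitrary totally real field.

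\subsection{Main result}
Let $\F$ be a totally real field of degree $d$ and discriminant $D_\F$. Let $\itPi$ be a regular algebraic cuspidal automorphic representation of $\GL_2(\A_\F)$, with weights $(\kappa_v)_{v\mid\infty}$ and central character $\omega_\itPi$, and write $|\omega_\itPi|=|\ |^{\sf w}$. For the normalized newform $f_\itPi$, put
\[
\Vert f_\itPi\Vert=\int_{\A_\F^\times\GL_2(\F)\backslash\GL_2(\A_\F)}|f_\itPi(g)|^2|\det g|^{-{\sf w}}\,dg^{\rm Tam}.
\]
Suppose that $x$ and $y$ are non-zero numbers formed from automorphic data. We write $x\sim y$ if, for every $\sigma\in\Aut(\C)$, the number $\sigma(x/y)$ equals the quotient formed from the $\sigma$-conjugate data. Constants such as $2\pi\sqrt{-1}$ and $|D_\F|^{1/2}$ are left unchanged in forming that quotient.

Put $A=\Sym^6\itPi\otimes\omega_\itPi^{-3}$, and let $\chi$ be a Hecke character of $\F$ of finite order, with Gauss sum $G(\chi)$. The critical points of $L(s,A\otimes\chi)$ are the integers $m$ and $1-m$ such that
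\begin{equation}\label{E:crit}
1\leq m\leq\kappa_v-1,\qquad\chi_v(-1)=(-1)^{m+1}\qquad\text{for all }v\mid\infty.
\end{equation}

\begin{conj}[Deligne]\label{C:Del}
If \eqref{E:crit} holds, then the finite part of the $L$-function satisfies
\begin{align}
L^{(\infty)}(m,A\otimes\chi)&\sim\tpi^{4dm+6\sum_v\kappa_v}\,G(\chi)^4\,\Vert f_\itPi\Vert^6,\label{E:right}\\
L^{(\infty)}(1-m,A\otimes\chi)&\sim|D_\F|^{1/2}\,\tpi^{3d(1-m)+6\sum_v\kappa_v}\,G(\chi)^3\,\Vert f_\itPi\Vert^6.\label{E:left}
\end{align}
\end{conj}

\begin{rmk}
We have $L(s-3{\sf w},\itPi,\Sym^6\otimes\chi)=L(s,A\otimes\chi\omega_\itPi^3|\ |^{-3{\sf w}})$. Thus the substitution $\chi\mapsto\chi\omega_\itPi^3|\ |^{-3{\sf w}}$ turns the conjecture into \cite[Conjecture 1.1]{Ch6}.
\end{rmk}

\begin{thm}\label{T:main}
Conjecture \ref{C:Del} holds if $\kappa_v\geq3$ for all $v\mid\infty$.
\end{thm}

\begin{rmk}
The main theorem of \cite{Ch6} assumes $\kappa_v\geq6$ and $\F\cap\Q(\zeta_5)=\Q$. Unless the weight is parallel, it also requires $\sigma$ to fix the Galois closure of $\F$. It is therefore contained in Theorem \ref{T:main}.
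\end{rmk}

\subsection{An outline of the proof}
Let $\K/\F$ be a CM extension. Up to twists, $L(s,A\otimes\chi)$ is the quotient of the Asai $L$-functions of the base changes of $\Sym^3\itPi$ and $\Sym^2\itPi$ to $\K$. For $\itSigma$ on $\GL_4(\A_\K)$ and $\itPsi$ on $\GL_3(\A_\K)$ we consider a ratio of critical values
\[
D(\itSigma,\itPsi)=\frac{L(\itSigma\times\itPsi)}{L(\As\itSigma)\,L(\As\itPsi)},
\]
keeping the archimedean components and the central characters fixed. We prove two facts.
\begin{itemize}
\item[(1)] A critical Asai value depends on a cuspidal representation through its Whittaker period (Theorem \ref{T:Asai}). The same is known for the numerator. Hence, up to $\sim$, the ratio $D$ does not change when one cuspidal representation is replaced by another.
\item[(2)] The ratio does not change among sums of representations induced from Hecke characters, whether or not they are cuspidal (\S\,\ref{S:period}). This is linear algebra, given Blasius's theorem on Hecke $L$-values.
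\end{itemize}
No archimedean constant has to be evaluated. Comparing four values of $D$, we find that the symmetric sixth value varies with $\itPi$ as a value of $L(s,\itPi\times\itPi\times\itPi)$ over $\K$ does. The constant of proportionality is read off from a CM form.

The algebraicity results we quote are Theorems \ref{T:RS}, \ref{T:GL2} and \ref{T:Blasius}. Apart from cyclic base change and induction \cite{AC}, the only liftings used are $\Sym^2$ and $\Sym^3$ \cite{GJ,KS}. We do not use the automorphy of $\Sym^6$, Arthur's classification, the symmetric fourth case of the conjecture, or any result of \cite{Ch6} or \cite{ChR}.

Several ideas come from earlier work. For conjugate self-dual representations and $s=1$, fact (1) is due to Grobner, Harris and Lapid \cite{GHL}. The case of $\GL_2$ goes back to Ghate \cite{Gha}, and \cite{JLLS} treats the split analogue. The ratio $D$ at $s=1$, and the use of induced representations to determine it, are due to Grobner and Lin \cite{GL}; Morimoto \cite{Mor} applied their result to symmetric powers. Comparison with a CM form, and with a tensor product on $\GL_4$ having the archimedean type of $\Sym^3\itPi$, follows Chen \cite{Ch5,ChR}. What we add is the treatment of all twisted critical Asai values by positivity, which replaces the descent to $\mathrm{GSp}_6$, and the cancellation \eqref{E:cancel}, which leaves only classical $L$-values.

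\subsection{Notation}
Let $\psi_\F$ be the standard additive character of $\F\backslash\A_\F$. For an algebraic Hecke character $\chi$ of $\F$ we put $G(\chi)=|D_\F|^{-1/2}\prod_{v\nmid\infty}\varepsilon(0,\chi_v,\psi_{\F,v})$. Let $u_\sigma\in\widehat\Z^\times$ be the value of the cyclotomic character at $\sigma$. Then $\sigma(G(\chi))={}^\sigma\!\chi(u_\sigma)G({}^\sigma\!\chi)$, so $G(\chi\chi')\sim G(\chi)G(\chi')$. A subscript $\K$ denotes base change. We write $U_n$ for the upper unipotent subgroup of $\GL_n$ and put $b=n(n-1)/2$.

\section{Whittaker periods and known algebraicity results}

\subsection{Pure representations}
We call an automorphic representation $V$ of a general linear group \emph{pure of weight $k$} if $V\otimes|\ |^{-k/2}$ is an isobaric sum of unitary cuspidal representations, and each archimedean parameter restricts on $\C^\times$ to a sum of characters $z^p\bar z^q$ with $p,q\in\Z$ and $p+q=k$. The numbers $(p-q)/2$ are the \emph{exponents}. If they are distinct at each place, $V$ is \emph{regular}. For example, $\itPi\otimes|\ |^{1/2}$ is pure of weight ${\sf w}+1$, with exponents $\pm(\kappa_v-1)/2$. In this normalization $\sigma$ acts directly on Satake parameters, so it commutes with all tensor operations. Two representations have \emph{the same type} if they have the same archimedean component and the same central character.

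For $V$ pure of weight $k$, or a tensor construction of weight $k$ on pure representations, put
\[
\cL(s,V)=L^S(s-k/2,V),
\]
where $S$ is a large finite set of places. A critical point of $\cL(s,V)$ is understood to lie in $k/2+\Z$. We evaluate $\cL$ only at critical points $s\geq1$. There the standard, Rankin--Selberg and Asai $L$-functions do not vanish \cite{JS}, \cite[\S\,5]{Sha}. The non-archimedean Rankin--Selberg factors are finite, non-zero and $\Aut(\C)$-equivariant at these points \cite[Proposition 3.17]{Rag1}, as are the unramified Asai factors. So the choice of $S$ does not affect $\sim$.

\subsection{Whittaker periods}\label{SS:Whit}
Let $\K/\F$ be a CM extension. Fix $\gamma\in\K^\times$ of trace zero, and put $\psi(x)=\psi_\F({\rm tr}_{\K/\F}(\gamma x))$. Let $\itSigma$ be a pure regular cuspidal representation of $\GL_n(\A_\K)$. Then $\itSigma^\natural=\itSigma\otimes|\ |^{(n-1)/2}$ is regular algebraic. By \cite[\S\,3]{Clo}, there is an algebraic representation $E$ such that the cohomology of $\itSigma^\natural_\infty\otimes E$ relative to $(\R_+{\rm U}(n))^d$ is a line in degree $db$. Fix a generator in the $\psi$-Whittaker model, once for each archimedean component. Each Whittaker function $W$ of $\itSigma_f^\natural$ then defines a class
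\[
[W]\in H^{db}(\mathcal S_\K,E),\qquad\mathcal S_\K=\GL_n(\K)\backslash\GL_n(\A_\K)/(\R_+{\rm U}(n))^d.
\]
Since $\itSigma_f^\natural$ does not occur in the boundary cohomology, $[W]$ lifts canonically to compactly supported cohomology. Let $T_\sigma$ be the $\sigma$-linear map on Betti cohomology, and put
\[
t_\sigma W(g)=\sigma\bigl(W({\rm diag}(u_\sigma^{1-n},\dots,u_\sigma^{-1},1)g)\bigr).
\]
The Whittaker periods \cite{RS} are non-zero numbers such that
\begin{equation}\label{E:period}
T_\sigma\bigl([W]/p(\itSigma)\bigr)=[t_\sigma W]/p({}^\sigma\!\itSigma).
\end{equation}
If $\itSigma$ and $\itSigma'$ have the same type, then $p(\itSigma)/p(\itSigma')$ does not depend, up to $\sim$, on the generators or on $\psi$. It is also unchanged by a common algebraic twist \cite[Theorem 4.1]{RS}. Periods of non-cuspidal pure regular representations are defined likewise, using Eisenstein series.

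The next theorem is a weak form of \cite[Theorem 1.2]{LLS}, where the constant is made explicit. For cuspidal $\itPsi$ it goes back to Raghuram \cite{Rag2} and Sun \cite{Sun}.

\begin{thm}[Raghuram, Sun, Li--Liu--Sun]\label{T:RS}
Let $\itSigma$ and $\itPsi$ be pure regular representations of $\GL_n(\A_\K)$ and $\GL_{n-1}(\A_\K)$, with $\itSigma$ cuspidal. Assume that the exponents of $\itPsi^\vee$ strictly interlace those of $\itSigma$ at each archimedean place. For a critical point $s\geq1$ we have
\[
\cL(s,\itSigma\times\itPsi)\sim C\cdot p(\itSigma)\,p(\itPsi),
\]
where $C$ depends only on $s$ and on the types of $\itSigma$ and $\itPsi$.
\end{thm}

\subsection{$L$-functions for $\GL_2$}
For $\tau=\itPi\otimes|\ |^{1/2}$, put $\Omega(\tau)=\pi^{\sum_v\kappa_v}\Vert f_\itPi\Vert$.

\begin{thm}[Siegel--Klingen, Shimura, Garrett--Harris, Chen]\label{T:GL2}
Assume that all $\kappa_v\geq3$. Let $\chi$ be an algebraic Hecke character of $\F$, of finite order in {\rm(1)} and {\rm(2)}. In each statement $s,s'\geq1$ are critical points.
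\begin{itemize}
\item[(1)] $\cL(s,\chi)\sim|D_\F|^{1/2}\tpi^{ds}G(\chi)$.
\item[(2)] $\cL(s,\tau\otimes\chi)\sim\tpi^{d(s-s')}G(\chi)\,\cL(s',\tau)$ if $\chi_v(-1)=(-1)^{s-s'}$ for all $v\mid\infty$.
\item[(3)] $\cL(s,\tau\times\tau')\sim\tpi^{2ds}G(\omega_\tau\omega_{\tau'})\,\Omega(\tau)$. Here either $\tau'=\itPi'\otimes|\ |^{1/2}$ with $\itPi'$ regular algebraic cuspidal of weights $\kappa'_v<\kappa_v$, or $\tau'=\chi\boxplus\chi\eta$ with $\eta$ quadratic and totally odd.
\item[(4)] $\cL(1,\Sym^2\tau\otimes\omega_\tau^{-1})\sim\tpi^{2d}\,\Omega(\tau)$.
\item[(5)] $\cL(s,\tau\times\tau\times\tau\otimes\chi)\sim\tpi^{4ds}G(\omega_\tau^6\chi^4)\,\Omega(\tau)^3$.
\end{itemize}
\end{thm}

For (1)--(4) see \cite[Propositions 3.1 and 4.13, Theorems 4.2 and 4.3]{Shi}. Statement (5) is \cite[Theorem 4.6]{GH} for $s\geq2$ and \cite[Theorem 1.2]{Ch3} in general. We need the latter only when $\min_v\kappa_v\leq4$.

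\section{Proof of main result}

From now on $\kappa_v\geq3$ for all $v$, and $(m,\chi)$ satisfies \eqref{E:crit}. Put
\[
\tau=\itPi\otimes|\ |^{1/2},\qquad\omega=\omega_\tau,\qquad a_v=\kappa_v-1,\qquad s_0=\tfrac12\min_va_v\geq1.
\]
At every place, the $L$- and $\varepsilon$-factors of $A\otimes\chi$ are quotients of Rankin--Selberg factors, because
\begin{equation}\label{E:quot}
\Sym^3\tau\otimes\Sym^3\tau^\vee=A\oplus(\Sym^2\tau\otimes\Sym^2\tau^\vee).
\end{equation}
Hence \eqref{E:right} is equivalent to
\begin{equation}\label{E:goal}
\cL(m,A\otimes\chi)\sim\tpi^{4dm}G(\chi)^4\,\Omega(\tau)^6.
\end{equation}

\subsection{CM forms}
Let $\K_0/\F$ be a CM extension, with conjugation $c$ and quadratic character $\eta_0$. Write $I(\cdot)$ for automorphic induction from $\K_0$ to $\F$. The following case is known; we include a proof to fix the constants.

\begin{lemma}\label{L:CM}
Relation \eqref{E:goal} holds if $\tau=I(\xi)$ for a Hecke character $\xi$.
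\end{lemma}

\begin{proof}
Put $\phi=\xi/\xi^c$. Then
\[
A=I(\phi^3)\boxplus I(\phi^2)\boxplus I(\phi)\boxplus\eta_0,\qquad\Sym^2\tau\otimes\omega^{-1}=I(\phi)\boxplus\eta_0.
\]
The representation $I(\phi^j)$ has weights $2ja_v+1$ and central character $\eta_0$. Put $x_0=\cL(1,\eta_0)$, and for $j\geq1$ put $x_j=\cL(1,I(\phi^j))$ and $\Omega_j=\tpi^{2d}\Omega(I(\phi^j))$. We apply Theorem \ref{T:GL2}. Part (3) with $\tau'=1\boxplus\eta_0$ gives $x_j^2\sim\Omega_j$. Part (4) gives $x_2x_0\sim\Omega_1$, and part (3) for $I(\phi^2)\times I(\phi)$ gives $x_3x_1\sim\Omega_2$. Thus $x_j\sim x_1^jx_0^{1-j}$ for $j\leq3$. By (4) and (1),
\[
\cL(1,A)=x_3x_2x_1x_0\sim(x_1x_0)^6x_0^{-8}\sim\tpi^{4d}\,\Omega(\tau)^6.
\]
By (1) and (2), passing to $(m,\chi)$ multiplies each of the four factors by $\tpi^{d(m-1)}G(\chi)$.
\end{proof}

\subsection{Auxiliary representations}\label{SS:aux}
Assume that $\itPi$ is not CM. Fix $\K_0$, and choose $\xi$ such that $\tau^\circ=I(\xi)$ has the same type as $\tau$. This prescribes $\xi_\infty$, and requires $\epsilon:=\xi|_{\A_\F^\times}$ to be $\omega\eta_0$. The two conditions agree on $\F_\infty^\times$. They therefore define a character of a closed subgroup of the idele class group, and any extension of it will do. Put $\Theta=I(\xi^2)$. Then
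\begin{equation}\label{E:CMid}
\Sym^2\tau^\circ=\Theta\boxplus\epsilon,\qquad\Sym^3\tau^\circ=\tau^\circ\boxtimes\Theta.
\end{equation}
The representations $\Sym^2\tau$ and $\Sym^3\tau$ are cuspidal \cite{GJ,KS}. So is $\tau\boxtimes\Theta=I(\tau_{\K_0}\otimes\xi^2)$, since $\tau_{\K_0}\otimes\xi^2$ is cuspidal and its exponents show that it is not $c$-invariant. Choose a CM extension $\K/\F$ ramified at a finite place where these three representations and $\K_0$ are unramified. Let $\eta$ be its quadratic character. Then
\[
X=(\Sym^3\tau)_\K,\qquad Z=(\tau\boxtimes\Theta)_\K,\qquad Y=(\Sym^2\tau)_\K
\]
are cuspidal. Put also $X^\circ=(\Sym^3\tau^\circ)_\K$ and $Y^\circ=(\Sym^2\tau^\circ)_\K$. By \eqref{E:CMid}, the representations $X,Z,X^\circ$ have the same type, with exponents $\pm a_v/2,\pm3a_v/2$. Similarly $Y,Y^\circ$ have the same type, with exponents $0,\pm a_v$.

For $\itSigma$ of the type of $X$ and $\itPsi$ of the type of $Y$, define
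\begin{equation}\label{E:D}
D(\itSigma,\itPsi)=\frac{\cL(s_0,\itSigma\times\itPsi)}{\cL(m,\As\itSigma\otimes\omega^{-3}\chi)\,\cL(m,\As\itPsi\otimes\omega^{-2}\chi\eta)}.
\end{equation}
Here $\As$ is tensor induction from $\K$ to $\F$, so that $\As(V_\K)=\Sym^2V\oplus(\wedge^2V\otimes\eta)$. With $A_j=\Sym^{2j}\tau\otimes\omega^{-j}$, we get
\begin{equation}\label{E:As}
\As X\otimes\omega^{-3}=A\oplus A_1\oplus A_2\eta\oplus\eta,\qquad\As Y\otimes\omega^{-2}\eta=A_1\oplus A_2\eta\oplus\eta.
\end{equation}
At a real place $v$, the non-zero exponents in \eqref{E:As} are multiples of $a_v$, and every one-dimensional constituent is $\sgn$. The exponents of $\itSigma\times\itPsi$ are odd multiples of $a_v/2$. So all three values in \eqref{E:D} are critical.

\begin{thm}\label{T:D}
Assume that $\F\neq\Q$ or $\chi^{12}\neq1$. Then
\[
D(X,Y^\circ)\sim D(Z,Y^\circ)\sim D(Z,Y)\sim D(X^\circ,Y^\circ).
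\]
\end{thm}

The proof is given in \S\,\ref{S:period}.

\subsection{Proof of Theorem \ref{T:main}}
We first prove \eqref{E:goal}. By Lemma \ref{L:CM} we may assume that $\itPi$ is not CM. Let $A^\circ$ be the analogue of $A$ for $\tau^\circ$, and put
\[
R(\chi)=\frac{\cL(m,A\otimes\chi)}{\cL(m,A^\circ\otimes\chi)},\qquad r=\frac{\Omega(\tau)}{\Omega(\tau^\circ)}.
\]
By the same lemma, \eqref{E:goal} is equivalent to $R(\chi)\sim r^6$.

\subsubsection{Case $\F\neq\Q$ or $\chi^{12}\neq1$}
Theorem \ref{T:D} gives $D(X,Y^\circ)D(Z,Y^\circ)\sim D(Z,Y)D(X^\circ,Y^\circ)$. The Asai value of $Z$ cancels. By \eqref{E:As} for $\tau$ and $\tau^\circ$, what remains is
\[
R(\chi)\sim\frac{Q(\tau)}{\cL(s_0,X^\circ\times Y^\circ)},\qquad Q(\tau)=\frac{\cL(s_0,X\times Y^\circ)\,\cL(s_0,Z\times Y^\circ)}{\cL(s_0,Z\times Y)}.
\]
If we replace $\tau$ by $\tau^\circ$ and keep $\Theta$, then $X,Z,Y$ become $X^\circ,X^\circ,Y^\circ$. Hence $R(\chi)\sim Q(\tau)/Q(\tau^\circ)$.

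We compute with virtual Satake parameters, writing tensor products as products. We have
\[
\tau\Sym^2\tau=\Sym^3\tau+\tau\omega,\quad\tau^3=\Sym^3\tau+2\tau\omega,\quad\Theta^2=I(\xi^4)+\epsilon^2+\epsilon^2\eta_0,\quad\omega=\epsilon\eta_0.
\]
Therefore $Q(\tau)=\cL(s_0,V)\,\cL(s_0,V\eta)$, where
\begin{equation}\label{E:cancel}
\begin{split}
V&=(\Sym^3\tau+\tau\Theta)(\Theta+\epsilon)-\tau\Theta\Sym^2\tau\\
&=\tau^3\epsilon+\bigl(\tau\epsilon^2-\tau\epsilon^2\eta_0\bigr)+\bigl(\tau I(\xi^4)+\tau\Theta\epsilon-\tau\Theta\omega\bigr).
\end{split}
\end{equation}
Now apply Theorem \ref{T:GL2}. By (5), the first term contributes $r^6$ to $Q(\tau)/Q(\tau^\circ)$. By the second case of (3), the next two contribute $r$ and $r^{-1}$. The weights $2a_v+1$ of $\Theta$ and $4a_v+1$ of $I(\xi^4)$ exceed $\kappa_v$. So by the first case of (3), each of the last three terms contributes $1$. Thus $R(\chi)\sim r^6$.

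\subsubsection{Case $\F=\Q$ and $\chi^{12}=1$}
As in \cite{Ch6}, we use base change. Let $\theta$ be a Dirichlet character of order $5$, and let $\L$ be the corresponding totally real field. The previous case and Lemma \ref{L:CM}, applied over $\L$, give
\[
\prod_{j=0}^4R(\chi\theta^j)\sim r_\L^6,\qquad r_\L=\Omega(\tau_\L)/\Omega(\tau_\L^\circ).
\]
Theorem \ref{T:GL2}(3), for $(1\boxplus\eta)_\L$ over $\L$ and for each $\theta^j\boxplus\theta^j\eta$ over $\Q$, gives $r_\L\sim r^5$. For $1\leq j\leq4$ we have $(\chi\theta^j)^{12}\neq1$, so $R(\chi\theta^j)\sim r^6$. Hence $R(\chi)\sim r^6$. This proves \eqref{E:right} in all cases.

\subsubsection{The left-half critical points}
By \eqref{E:quot} we have the functional equation
\[
L^{(\infty)}(m,A\otimes\chi)=\prod_{v\mid\infty}\gamma(m,A_v\otimes\chi_v,\psi_{\F,v})\prod_{v\nmid\infty}\varepsilon(m,A_v\otimes\chi_v,\psi_{\F,v})\cdot L^{(\infty)}(1-m,A\otimes\chi^{-1}).
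\]
At a real place, the two-dimensional constituent with exponents $\pm ja_v$, for $j=1,2,3$, has $\gamma$-factor
\[
(\sqrt{-1})^{2ja_v+1}(2\pi)^{2m-1}\frac{\Gamma(1-m+ja_v)}{\Gamma(m+ja_v)}\in\tpi^{2m-1}\Q^\times.
\]
The remaining constituent $\sgn^m$ has $\gamma$-factor in $\tpi^m\Q^\times$. So the first product is $\sim\tpi^{d(7m-3)}$. Since $A\otimes\chi$ has dimension $7$ and determinant $\chi^7$, the dependence of local constants on the additive character and the measure \cite[\S\,3]{Tat} shows that the second product is $\sim|D_\F|^{7/2}G(\chi)^7$. Thus \eqref{E:right} for $\chi$ implies \eqref{E:left} for $\chi^{-1}$. \qed

\section{Algebraicity for Asai $L$-functions}

In this section $\K/\F$ is any CM extension and $n\in\{3,4\}$. The letters $\chi$, $m$, $\omega$ are used independently of \S\,3.

\begin{thm}\label{T:Asai}
Let $\itSigma$ and $\itSigma'$ be pure regular cuspidal representations of $\GL_n(\A_\K)$ of the same type. Let $\chi$ be an algebraic Hecke character of $\F$, and let $m\geq1$ be critical for $\cL(s,\As\itSigma\otimes\chi)$. If $\F=\Q$, assume that $\chi^n\omega_\itSigma|_{\A_\F^\times}$ is not a power of $|\ |$. Then
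\[
\frac{\cL(m,\As\itSigma\otimes\chi)}{\cL(m,\As\itSigma'\otimes\chi)}\sim\frac{p(\itSigma)}{p(\itSigma')}.
\]
\end{thm}

The field $\K$ has algebraic Hecke characters $\nu$ of every weight, and $\As(\itSigma\otimes\nu)=\As\itSigma\otimes\nu|_{\A_\F^\times}$. After twisting, we may therefore assume that $\itSigma^\natural$ is unitary and that $\chi$ has finite order. We drop the symbol $\natural$ and put $\omega=\omega_\itSigma|_{\A_\F^\times}$. At an archimedean place $v$ we then have $\itSigma_v=\boxplus_i(z/\bar z)^{\alpha_i}$. Here $\alpha=\mu+\rho$, where $\mu\in\Z^n$ is dominant and $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. The parameter $\As\itSigma_v$ is the sum of $n$ copies of $\sgn^{n-1}$ and of two-dimensional representations with exponents $\pm(\alpha_i-\alpha_j)$. So the criticality of $m$ means that
\begin{equation}\label{E:critAs}
m\leq\alpha_k-\alpha_{k+1}\quad(1\leq k<n),\qquad\chi_v=\sgn^{m+n-1}.
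\end{equation}

\subsection{Integral representation}
Let $P\subset\GL_n$ be the parabolic subgroup of matrices $p=\left(\begin{smallmatrix}a&*\\0&t\end{smallmatrix}\right)$ with $a\in\GL_{n-1}$, and put $\delta(p)=t^{1-n}\det a$. Let $\mathcal I(s)$ be the induced representation of $\GL_n(\A_\F)$ on functions satisfying
\[
f(pg)=\chi(\det a)\,(\chi^{1-n}\omega^{-1})(t)\,|\delta(p)|^sf(g).
\]
Put $\mathcal I=\mathcal I(m)$, and extend each $f\in\mathcal I$ to a flat section $f_s$. The Eisenstein series $\Eis(f_s)$ is holomorphic at $s=m$, unless $m=1$ and $\chi^n\omega=1$. We call this the \emph{exceptional case}. In that case there is at most a simple pole, and the residue factors through the product of the local quotient maps $\mathcal I_v\to\chi_v\circ\det$ \cite[I, \S\,4]{JS}.

Let $\varphi\in\itSigma$ have Whittaker function $\prod_vW_v$, and let $f=\bigotimes_vf_v$, with normalized spherical data outside $S$. For a suitable measure, Flicker's formula \cite{Fli} reads
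\begin{equation}\label{E:Flicker}
\int_{\A_\F^\times\GL_n(\F)\backslash\GL_n(\A_\F)}\varphi(h)\Eis(h,f_s)\,dh=\frac{\cL(s,\As\itSigma\otimes\chi)}{L^S(ns,\chi^n\omega)}\prod_{v\in S}Z_v(s,W_v\otimes f_v).
\end{equation}
Here $Z_v$ is the integral of $W_vf_{v,s}$ over $\F_v^\times U_n(\F_v)\backslash\GL_n(\F_v)$. It converges absolutely in a neighbourhood of ${\rm Re}(s)\geq1$; see also \cite{BP}.

\subsection{Archimedean local zeta integrals}\label{SS:arch}
Fix $v\mid\infty$. After translating Whittaker functions by a real diagonal matrix, which multiplies $Z_v$ by a non-zero factor, we may assume that $\psi_v(z)=e^{z-\bar z}$.

For $J\subset\{1,\dots,n\}$, let $p_J(g)$ be the minor of $g$ with rows $1,\dots,|J|$ and columns $J$. For a dominant $\lambda\in\Z^n$, let $V_\lambda$ be the space of regular functions on $\GL_n(\C)$ which transform by $\lambda$ under left translation by lower triangular matrices. Under right translation it is irreducible of highest weight $\lambda$. A \emph{monomial} is an element of $V_\lambda$ of the form $\det^{\lambda_n}\prod_jp_{J_j}$ with all $|J_j|<n$.

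The recursion in the next proof is Jacquet's. It has been applied to minimal ${\rm U}(n)$-types in \cite{IM,CC,LS}. In particular, Lin and She \cite{LS} use it to evaluate Flicker's integral exactly on one polynomial in minors, which lies in the lowest harmonic type. We need a vector for each $m$, but we only need non-vanishing.

\begin{lemma}\label{L:pos}
Let $n\geq1$ and let $\lambda\in\Z^n$ be dominant. There is a ${\rm U}(n)$-embedding $\bv\mapsto W_\bv$ of $V_\lambda$ into the Whittaker model of $\boxplus_i(z/|z|)^{\lambda_i}$ such that $W_\bv(y)>0$ for every monomial $\bv$ and every positive diagonal matrix $y$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n>1$, twist so that $\lambda_n=0$. Let $W'$ be the embedding given by induction for $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$. An element $\bv\in V_\lambda$ is a polynomial in the first $n-1$ rows. For an $(n-1)\times n$ matrix $B$, define $\bv_B\in V_{\lambda'}$ by $\bv_B(g')=\bv(g'B)$. Put
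\[
W_\bv(g)=|\det g|_\C^{(n-1)/2}\int_{\GL_{n-1}(\C)}\int_{\C^{n-1}}W'_{\bv_B}(h^{-1})\,e^{-{\rm tr}(B\,{}^t\!\bar B)}\,\psi_v(-x_{n-1})\,|\det h|_\C^{n/2}\,dx\,dh,
\]
where $B=h({\bf 1}_{n-1},x)g$. This is a finite sum of Whittaker integrals of Godement sections. By \cite[\S\,7]{Jac}, the outer integral converges absolutely and $W_\bv$ lies in the required Whittaker model. The map $\bv\mapsto W_\bv$ is visibly ${\rm U}(n)$-equivariant.

Take $g=y$. The integrand is invariant under $h\mapsto kh$ for $k\in{\rm U}(n-1)$. So we may take $h=tu$, with $t$ positive diagonal and $u\in U_{n-1}(\C)$. Then $(u,ux)$ consists of the first $n-1$ rows of a matrix $u'\in U_n(\C)$, and $B_{ij}=t_iu'_{ij}y_j$. The two additive characters combine to give $\psi_v(-\sum_iu'_{i,i+1})$. For a holomorphic polynomial $q$ and a real number $c$ we have
\[
\int_\C q(z)\,e^{-|z|^2+c(\bar z-z)}\,dz=\pi e^{-c^2}q(c).
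\]
Apply this to each entry $B_{ij}$ with $i<j$. We obtain
\[
W_\bv(y)=\int W'_{\bv_{B(t)}}(t^{-1})\,w(t,y)\,dt,\qquad w(t,y)>0,
\]
where $B(t)$ is bidiagonal, with $B(t)_{ii}=t_iy_i$ and $B(t)_{i,i+1}=(t_iy_{i+1})^{-1}$. All minors of $B(t)$ are non-negative, and any $n-1$ of its columns are independent. By the Cauchy--Binet formula, if $\bv$ is a monomial then $\bv_{B(t)}$ is a non-empty sum of monomials with positive coefficients. So the integrand is positive.
\end{proof}

We now write down two cocycles. Let $\mathfrak s=\mathfrak{gl}_n(\C)/\C$ be the complexified tangent space of $\GL_n(\C)/\R_+{\rm U}(n)$. The image $\mathfrak s_0$ of the symmetric matrices is that of $\GL_n(\R)/\R_+{\rm SO}(n)$, and has dimension $b+n-1$. Realize $E_v^\vee$ as the space $V_\mu\otimes V_\mu$ of functions $u(g,g')$, on which $h\in\GL_n(\C)$ acts by $u(gh,g'\,{}^t\bar h^{-1})$.

\smallskip
\noindent\emph{The cuspidal cocycle.}
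The cohomology of $\itSigma_v\otimes E_v$ in degree $b$ is the line $\Hom_{{\rm U}(n)}(\wedge^b\mathfrak s\otimes E_v^\vee,\itSigma_v)$. Using Lemma \ref{L:pos} with $\lambda=2\mu+2\rho$, define
\begin{equation}\label{E:cusp}
\mathfrak c_v(X_1\wedge\dots\wedge X_b\otimes u)=W_\bv,\qquad\bv(g)=u(g,g)\det\bigl((gX_lg^{-1})_{ij}\bigr)_{1\leq l\leq b,\ i<j}.
\end{equation}
The two factors of $\bv$ lie in $V_{2\mu}$ and $V_{2\rho}$. The map is equivariant and non-zero, so it is a generator.

\smallskip
\noindent\emph{The Eisenstein cocycle.}
Let $\Delta_k(g,g')$ be the leading $k\times k$ minor of $g\,{}^tg'$. Let $\Delta'_k$ be the same determinant with its last column replaced by ${}^t(g_{1n},\dots,g_{kn})$. Put
\[
\Delta'=(\det g)^{-1}\prod_{k=1}^n\Delta'_k,\qquad u_m=(\Delta')^{m-1}\Delta_n^{\mu_n}\prod_{k<n}\Delta_k^{\alpha_k-\alpha_{k+1}-m}.
\]
The function $\Delta'$ has weight $(n-1,\dots,1,0)$ in each variable, so $u_m\in E_v^\vee$ by \eqref{E:critAs}. The $\Delta_k$ are $\GL_n(\R)$-invariant. Hence $u_m$ is an eigenvector for the parabolic subgroup opposite to $P(\R)$, and the Levi subgroup acts on it by $\delta^{1-m}$. It generates an irreducible $\GL_n(\R)$-module $E'_v\cong\Sym^{n(m-1)}\otimes\det^{1-m}$. By Pieri's rule, this module occurs only once in $E_v^\vee$.

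By \eqref{E:critAs}, $\mathcal I_v$ is the unnormalized induction of $\delta^m\sgn(\det)^{n-1}$. By Frobenius reciprocity there is a unique $\beta_v\in\Hom_{{\rm SO}(n)}(\wedge^{n-1}\mathfrak s_0,\mathcal I_v\otimes E'_v)$ such that
\[
\beta_v(X_1\wedge\dots\wedge X_{n-1})(1)=\det\bigl((X_l)_{in}\bigr)_{l,i<n}\cdot u_m.
\]
It transforms under ${\rm O}(n)$ by $\det^{n-1}$. Shapiro's isomorphism identifies $\beta_v$ with a Levi-invariant cochain of top degree on the nilradical of ${\rm Lie}\,P(\R)$. So $\beta_v$ is closed.

\begin{prop}\label{P:arch}
Let $o$ be a generator of $\wedge^{b+n-1}\mathfrak s_0$. Contract $E_v$ with $E'_v$, so that $(\mathfrak c_v\wedge\beta_v)(o)\in\itSigma_v\otimes\mathcal I_v$. Then $Z_v(m,(\mathfrak c_v\wedge\beta_v)(o))\neq0$.
\end{prop}

\begin{proof}
The group ${\rm O}(n)$ acts on $o$ by $\det^{n-1}$, so the integrand is right ${\rm O}(n)$-invariant. Take the basis of $\mathfrak s_0$ which consists of a basis $X_1,\dots,X_b$ of the symmetric $(n-1)\times(n-1)$ matrices and of the matrices $e_{in}+e_{ni}$ for $i<n$. The value of $\beta_v$ at $1$ vanishes if one of its arguments is an $X_l$. So, up to a non-zero constant, the zeta integral is
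\begin{equation}\label{E:torus}
\int W_\bv(y)\,(\det y)^m\prod_{i<j}(y_j/y_i)\,d^\times y,\qquad y={\rm diag}(y_1,\dots,y_n),\quad y_i>0,\quad y_n=1.
\end{equation}
Here $\bv(g)=u_m(g,g)\Lambda(g)$, and $\Lambda$ is the determinant in \eqref{E:cusp} for this choice of the $X_l$.

We compute $\Lambda(g)$ for $g\in{\rm SO}(n)$. Let $x$ be the last column of $g$. On symmetric $n\times n$ matrices $T$, the linear map $T\mapsto((T_{ij})_{i<j},Tx)$ is triangular, with determinant a constant times $\prod_ig_{in}$. Substitute $T=gX\,{}^tg$, which does not change the determinant. Now $Tx$ is $g$ times the last column of $X$. So the map is block triangular, with determinant a constant times $\Lambda(g)$. Both constants are non-zero. On the other hand, $\Delta'(g,g)=\prod_ig_{in}$ on ${\rm SO}(n)$. An element of $V_{2\rho}$ is determined by its restriction to ${\rm SO}(n)$, and therefore
\[
\Lambda(g)=c\,(\det g)^{1-n}\Delta'(g,g),\qquad c\neq0.
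\]
By the Cauchy--Binet formula,
\[
\Delta_k(g,g)=\sum_{|J|=k}p_J^2,\qquad\Delta'_k(g,g)=\sum_{|J|=k,\ n\in J}p_J\,p_{J\smallsetminus\{n\}}.
\]
Thus $\bv/c$ is a non-empty sum of monomials. By Lemma \ref{L:pos}, the integral \eqref{E:torus} is non-zero.
\end{proof}

\subsection{Eisenstein classes}
Put
\[
\mathcal S_\F=\GL_n(\F)\backslash\GL_n(\A_\F)/(\R_+{\rm SO}(n))^d,\qquad E'=\textstyle\bigotimes_vE'_v,\qquad\cH=H^{d(n-1)}(\mathcal S_\F,E').
\]
Since $E'$ occurs once in $E^\vee$, conjugation by $\sigma$ carries it to the corresponding module for ${}^\sigma\!\itSigma$. Following Harder \cite{Har}, we apply $\Eis$ at $s=m$ to $\bigwedge_v\beta_v\otimes f$ and obtain a $\GL_n(\A_{\F,f})$-map
\[
e:\mathcal I_f\longrightarrow\cH.
\]
This needs justification only in the exceptional case, where $E'$ is trivial and $d\geq2$ by hypothesis. For $n=3,4$ the space ${\rm SL}_n(\R)/{\rm SO}(n)$ has no invariant form of degree $n-1$. So $\beta_v$ takes values in the kernel $\mathcal J_v$ of $\mathcal I_v\to\chi_v\circ\det$, and our Eisenstein series have no pole. After acting at any single place, some other archimedean component still lies in its $\mathcal J_v$. Hence $\Eis$ at $s=1$ is an intertwining map on $\bigotimes_{v\mid\infty}\mathcal J_v\otimes\mathcal I_f$, as required.

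In the exceptional case, let $\cH_0\subset\cH$ consist of the classes of invariant forms multiplied by $\chi\circ\det$. Otherwise put $\cH_0=0$.

\begin{lemma}\label{L:mult}
We have $\dim\Hom_{\GL_n(\A_{\F,f})}(\mathcal I_f,\cH/\cH_0)\leq1$.
\end{lemma}

\begin{proof}
By \cite[Theorem 18]{Fra} and \cite{FS}, the space $\cH$ is computed by automorphic forms and decomposes according to cuspidal support. By \cite{JS}, a map from $\mathcal I_f$ lands in the summand whose support is that of $\mathcal I$. In decreasing order of exponents, this support is
\[
\chi|\ |^{m-1/2+j}\quad\bigl(j=\tfrac{n-2}2,\dots,\tfrac{2-n}2\bigr),\qquad\chi^{1-n}\omega^{-1}|\ |^{-(n-1)(m-1/2)}.
\]
The automorphic forms with this support carry Franke's finite filtration \cite[Theorem 14]{Fra}. Its graded pieces are sums of representations ${\rm Ind}_{P'}(\vartheta\otimes\Sym\mathfrak a_{P'}^*)$. Here $\vartheta$ is an essentially discrete automorphic representation of the Levi subgroup of $P'$ with dominant exponent, and $\mathfrak a_{P'}$ is taken modulo the centre. By \cite{MW}, $\vartheta$ is a character. There is one such representation for each way of cutting the above list into segments.

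Compute the cohomology of such a piece by \cite[Theorem III.3.3]{BW}. The list is strictly decreasing, so at each real place only the longest Kostant representative can contribute. Its length is the dimension $l(P')$ of the unipotent radical. Hence the cohomology vanishes below degree $d\,l(P')$, and in that degree it is ${\rm Ind}_{P'}\vartheta_f$ or zero.

The piece with $P'=\GL_n$ occurs only in the exceptional case. It is the submodule $\C\cdot\chi\circ\det$, which gives $\cH_0$. For all other pieces $l(P')\geq n-1$, with equality only for the types $(n-1,1)$ and $(1,n-1)$. The first type gives $\mathcal I_f$. The second gives a module $\mathcal I'_f$, and occurs only in the exceptional case. Thus $\cH/\cH_0$ has a filtration with at most two steps, which embed in $\mathcal I_f$ and $\mathcal I'_f$ respectively.

At a finite place, $\mathcal I_v$ is either irreducible or a non-split extension of a character by an infinite-dimensional irreducible submodule \cite{Zel}. So ${\rm End}(\mathcal I_f)=\C$. In the exceptional case both $\mathcal I_v$ and $\mathcal I'_v$ are such extensions, and their submodules are not isomorphic because $n\geq3$. So $\Hom(\mathcal I_f,\mathcal I'_f)=0$. The lemma follows.
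\end{proof}

\subsection{Proof of Theorem \ref{T:Asai}}
The map $\mathcal S_\F\to\mathcal S_\K$ is proper at each finite level, and $\mathcal S_\F$ is oriented of dimension $db+d(n-1)$. Restriction, cup product and integration, at a fixed small level, therefore define a pairing $\langle\ ,\ \rangle$ between $H_c^{db}(\mathcal S_\K,E)$ and $\cH$. It satisfies $\sigma\langle x,y\rangle=\langle T_\sigma x,T_\sigma y\rangle$. Up to a constant depending on measures, $\langle[W],e(f)\rangle$ is the value at $s=m$ of \eqref{E:Flicker}, with the archimedean data of Proposition \ref{P:arch}.

We choose the data at a finite place $v\in S$ as follows. The restrictions of the Whittaker functions of a generic representation to the mirabolic subgroup include all smooth $\psi_v$-equivariant functions with compact support modulo $U_n$ \cite[\S\,5]{BZ}. So we can take $W_v$ for $\itSigma$ and $W'_v$ for $\itSigma'$ with the same restriction, supported on $U_n$ times a small compact open subgroup and equal to $1$ on that subgroup. Next take a small compact open subgroup $K_v\subset\GL_n(\F_v)$ which fixes $W_v$ and $W'_v$. Let $f_v$ be supported on $P(\F_v)K_v$ and equal to $1$ on $K_v$. The two local zeta integrals then depend only on the restrictions to the mirabolic subgroup. They are equal and non-zero. For the same reason, the local integrals of $t_\sigma W_v$ and $t_\sigma W'_v$ against $\sigma\circ f_v$ are equal.

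With these data the left side of \eqref{E:Flicker} is holomorphic at $s=m$, and no local integral vanishes there. So the two Asai $L$-functions are holomorphic at $m$, and
\begin{equation}\label{E:pair}
\langle[W],e(f)\rangle=C\,\cL(m,\As\itSigma\otimes\chi),\qquad\langle[W'],e(f)\rangle=C\,\cL(m,\As\itSigma'\otimes\chi)
\end{equation}
with the same $C\neq0$. In the exceptional case, taking residues in \eqref{E:Flicker} for arbitrary data now shows that $\int\varphi(h)\chi(\det h)\,dh=0$ for all $\varphi$ in $\itSigma$ or $\itSigma'$. Thus in every case the classes of $\itSigma$ and $\itSigma'$ are orthogonal to $\cH_0$. Since the numbers \eqref{E:pair} are non-zero, $e$ is non-zero modulo $\cH_0$.

These conclusions also hold for the conjugate data, whose Eisenstein map we denote by $e_\sigma$. By Lemma \ref{L:mult} there is a constant $c_\sigma$ such that $T_\sigma e(f)$ and $c_\sigma e_\sigma(\sigma\circ f)$ agree modulo the corresponding space $\cH_0$. Applying $\sigma$ to \eqref{E:pair} and using \eqref{E:period}, we get
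\[
\sigma\left(\frac{C\,\cL(m,\As\itSigma\otimes\chi)}{p(\itSigma)}\right)=\frac{c_\sigma\langle[t_\sigma W],e_\sigma(\sigma\circ f)\rangle}{p({}^\sigma\!\itSigma)}=\frac{c_\sigma C_\sigma\,\cL(m,\As{}^\sigma\!\itSigma\otimes{}^\sigma\!\chi)}{p({}^\sigma\!\itSigma)}.
\]
By our choice of local data, the same identity holds for $\itSigma'$ with the same $c_\sigma$ and $C_\sigma$. Dividing one identity by the other proves the theorem. \qed

\section{Period relations}\label{S:period}

\subsection{Motives of Hecke characters}
We work with motives for absolute Hodge cycles, with coefficients in a sufficiently large number field $\E$. Every algebraic Hecke character has a motive. These motives lie in the category generated by Artin motives and potentially CM abelian varieties, where an object is determined by its $\ell$-adic realizations \cite[Chapter I]{Sch}. For a critical motive $T$, regarded over $\Q$ by restriction of scalars, Deligne's period $c^+(T)\in(\E\otimes\C)^\times/\E^\times$ is the determinant of
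\[
T_B^+\otimes\C\longrightarrow(T_{\rm dR}/F^0)\otimes\C
\]
in $\E$-rational bases.

\begin{thm}[Siegel, Blasius]\label{T:Blasius}
If $T$ is the motive of a critical algebraic Hecke character of a totally real field or a CM field, then $L(T,0)\in\E\cdot c^+(T)$ in $\E\otimes\C$.
\end{thm}

See \cite[\S\,6]{Del}, \cite{Bla} and \cite[Chapter II]{Sch}. The next lemma is a computation in the manner of Yoshida \cite{Yos}. Let $M$ and $N$ be motives over $\K$ of ranks $n$ and $n-1$. For each pair of complex embeddings of $\E$ and $\K$, assume that their Hodge types $(p_i,q_i)$ and $(p'_j,q'_j)$ can be numbered so that $p_i$ and $p'_j$ are strictly increasing and
\begin{equation}\label{E:inter}
p_i+p'_j<q_i+q'_j\iff i+j\leq n.
\end{equation}
Let $R_1,R_2$ be motives of rank one over $\F$. Assume that the three motives in the quotient
\[
\mathcal D(M,N)=\frac{c^+(M\otimes N)}{c^+(\As M\otimes R_1)\,c^+(\As N\otimes R_2)}
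\]
are critical.

\begin{lemma}\label{L:motive}
Modulo $\E^\times$, the quotient $\mathcal D(M,N)$ depends on $M$ and $N$ only through their Hodge types and their determinants.
\end{lemma}

\begin{proof}
Let $\tilde M$ have the Hodge types of $M$, and fix an isomorphism $\det M\cong\det\tilde M$. Identify the de Rham realizations as filtered $\E\otimes\K$-modules, and identify the Betti realizations compatibly with complex conjugation. After rescaling one basis vector in each, these identifications induce the given isomorphism of determinants. Then $M$ and $\tilde M$ differ only in their comparison isomorphisms $I_\iota$ and $\tilde I_\iota$, for $\iota:\K\to\C$, and $\det I_\iota=\det\tilde I_\iota$.

Fix an embedding of $\E$ and a place $\{\iota,\bar\iota\}$ of $\K$. Complex conjugation identifies the two complexified Betti spaces with one space $V$. The Hodge filtrations at $\iota$ and $\bar\iota$ give two opposite complete flags in $V$. Since ${\rm SL}(V)$ is transitive on such pairs, we can write
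\[
\tilde I_\iota=B_\iota I_\iota g,\qquad\tilde I_{\bar\iota}=B_{\bar\iota}I_{\bar\iota}g,\qquad g\in{\rm SL}(V),
\]
where $B_\iota$ and $B_{\bar\iota}$ preserve the filtrations and have determinant $1$. Let $x_i$ and $y_i$ be their eigenvalues on the graded pieces of types $(p_i,q_i)$ and $(q_i,p_i)$ respectively. Define $x'_j$ and $y'_j$ in the same way for a pair $N,\tilde N$.

Consider any one of the three periods. The elements $g$ act on $T_B^+\otimes\C$ with determinant $1$, because special linear groups have no non-trivial characters. So the period is multiplied by the determinant of the maps $B$ on $T_{\rm dR}/F^0$. By criticality, this quotient consists of the graded pieces with $p<q$, together with all or none of those with $p=q$. The pieces with $p=q$ contribute $\prod_ix_iy_i=1$ for $\As M$, and likewise for $\As N$. Thus our place multiplies the two Asai periods by
\[
\prod_{i<k}x_iy_k=\prod_ix_i^{n-i}y_i^{i-1}\qquad\text{and}\qquad\prod_j(x'_j)^{n-1-j}(y'_j)^{j-1}.
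\]
By \eqref{E:inter}, it multiplies $c^+(M\otimes N)$ by
\[
\prod_{i+j\leq n}x_ix'_j\prod_{i+j>n}y_iy'_j=\prod_ix_i^{n-i}y_i^{i-1}\prod_j(x'_j)^{n-j}(y'_j)^j.
\]
Since $\prod_jx'_jy'_j=1$, these factors cancel in $\mathcal D$.
\end{proof}

\subsection{Proof of Theorem \ref{T:D}}
We return to the notation of \S\,\ref{SS:aux}. We first construct cuspidal representations of the types of $X$ and $Y$ which are induced from Hecke characters.

Choose a CM extension $\K_1/\F$ not contained in $\K\K_0$. As in \S\,\ref{SS:aux}, there is a representation $\tau'$ of the type of $\tau$ induced from $\K_1$. Put $X'=(\tau'\boxtimes\Theta)_\K$. It has the type of $X$, and it is induced from a character of $\K\K_0\K_1$.

Next choose a cyclic cubic extension $\F'/\F$, necessarily totally real, and a generator $\theta$ of its Galois group. Let $\nu$ be an algebraic Hecke character of $\K\F'$ which is $(z/\bar z)^{a_v}$ at one place above each archimedean place $v$ of $\K$, and is trivial at the other two. Let $Y'$ be the induction of $\nu/\nu^\theta$ to $\K$, twisted by $\omega_\K$. Its exponents are $0,\pm a_v$, and $\nu/\nu^\theta$ is trivial on $\A_\K^\times$. So $Y'$ has the type of $Y$. Both $X'$ and $Y'$ are cuspidal, since regularity forces the conjugates of each inducing character to be distinct.

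Theorem \ref{T:Asai} applies to both Asai values in \eqref{E:D}. Indeed, the characters in its hypothesis are $\chi^4$ and $\chi^3\eta$, and these are non-trivial if $\chi^{12}\neq1$. By Theorems \ref{T:RS} and \ref{T:Asai}, replacing a cuspidal argument by another of the same type multiplies the numerator and the denominator of $D$ by the same ratio of Whittaker periods, provided the first argument is cuspidal. Hence
\begin{equation}\label{E:step1}
D(X,Y^\circ)\sim D(Z,Y^\circ)\sim D(X',Y^\circ),\qquad D(Z,Y)\sim D(X',Y').
\end{equation}

The field $\L=\K\K_0\K_1\F'$ is CM and abelian over $\F$. Each of $X',X^\circ,Y',Y^\circ$ is a sum of representations induced from algebraic Hecke characters of subfields of $\L$, and so corresponds to a motive over $\K$. The type of the representation determines the Hodge types and the determinant of this motive. Condition \eqref{E:inter} holds because the exponents interlace. The $\ell$-adic realizations of the resulting tensor products and Asai motives, regarded over $\F$, are sums of lines permuted by ${\rm Gal}(\L/\F)$. So these motives are sums of restrictions of scalars of motives of Hecke characters of subfields of $\L$. Every such subfield is totally real or CM. After the appropriate Tate twists, Theorem \ref{T:Blasius} therefore applies to all three $L$-values in \eqref{E:D}. Lemma \ref{L:motive} gives
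\begin{equation}\label{E:step2}
D(X',Y^\circ)\sim D(X',Y')\sim D(X^\circ,Y^\circ).
\end{equation}
Relations \eqref{E:step1} and \eqref{E:step2} prove Theorem \ref{T:D}, and with it Theorem \ref{T:main}. \qed

\end{document}
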